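\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Duality of boundary values on measurable sets]{Duality of boundary values for minimal and maximal surfaces on measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akamine and Fujino related infinite boundary values of a minimal graph on a line segment to lightlike boundary segments of the dual maximal graph and to jumps of a harmonic mapping. We extend this duality to every measurable subset of every rectifiable Jordan boundary. Up to null sets and a sign condition, three properties are equivalent: the minimal graph has infinite angular limits on the set, a Wiener-type integral formed from the boundary values of the maximal graph diverges there, and the set corresponds to a polar set in isothermal parameters. On a straight boundary the criterion is an explicit logarithmic integral. As an application we solve the Jenkins--Serrin problem with values $\pm\infty$ on an arbitrary measurable partition of the boundary. We also find the best constant in the degeneration estimate along a lightlike segment.
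\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Throughout, $\Omega\subset\mathbb{C}$ is a bounded Jordan domain, $\phi$ is a function on $\Omega$ whose graph is a minimal surface in $\mathbb{E}^3$, and $\psi$ is its dual, whose graph is a maximal surface in the Lorentz--Minkowski space $\mathbb{L}^3$ (see Section \ref{subsec:dual}). One orientation-preserving univalent harmonic mapping $f$ of the upper half-plane $\HH$ onto $\Omega$ provides isothermal parameters for both graphs. Akamine and Fujino \cite[Theorem 1.1]{AF} proved that $\phi$ tends to $+\infty$ on a line segment $I\subset\partial\Omega$ exactly when $\psi$ \emph{tamely degenerates} to a future-directed lightlike segment on $I$. The latter means that the derivative of $\psi$ in the positive direction of $I$ is $1+O(\mathrm{dist}(z,J)^2)$ near each closed segment $J\subset I$. They also showed that $I$ then lies in the cluster set $C(f,w_0)$ of a single point, and they obtained the converse under a H\"older or Dini condition on the boundary function of $f$.

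A minimal graph can also be infinite on a set of positive length that contains no segment. In this paper we prove the duality for all such sets, as an equivalence of all three conditions. The point $w_0$ is replaced by a polar set, that is, a set of logarithmic capacity zero. Tame degeneration is replaced by a condition on the boundary values of $\psi$ alone, which we now describe.

Suppose that $\partial\Omega$ is rectifiable. Then $\psi$ extends continuously to $\overline\Omega$, and on $\partial\Omega$ it is a $1$-Lipschitz function of the positively oriented arc length $s$. The \emph{defect} of a path $\omega$ from $z_-$ to $z_+$ is
\[
\delta(\omega)=\mathrm{length}(\omega)-\psi(z_+)+\psi(z_-).
\]
A \emph{crossing} is a rectifiable path whose endpoints lie on $\partial\Omega$ and whose other points lie in $\Omega$. For $z\in\Omega$, let $\Lambda(z)$ be the supremum of $a/b$ over all rectangles
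\[
\{z+(\alpha+i\beta)\tau \mid |\alpha|\le a,\ |\beta|\le b\}\subset\Omega,\qquad |\tau|=1,\quad a,b>0,
\]
whose axis from $z-a\tau$ to $z+a\tau$ is a subpath of a crossing $\omega$ with $\delta(\omega)<b^2/a$. We call such rectangles \emph{admissible}. The function $\Lambda$ is lower semicontinuous and depends only on $\Omega$ and $\psi|_{\partial\Omega}$. It does not change if $\psi$ is replaced by $-\psi$.

\begin{theorem}\label{thm:1}
Let $\partial\Omega$ be rectifiable with inner unit normal $\nu$, and let $E\subset\partial\Omega$ be measurable. The following statements are equivalent.
\begin{itemize}
\item[(i)] $\phi$ has the angular limit $+\infty$ at almost every point of $E$.
\item[(ii)] For almost every $\zeta\in E$, we have $\partial\psi/\partial s=1$ at $\zeta$ and
\begin{equation}\label{eq:wiener}
\int_0\Lambda(\zeta+t\nu(\zeta))\,dt=\infty .
\end{equation}
\item[(iii)] There is a polar set $K\subset\R\cup\{\infty\}$ such that almost every point of $E$ lies in $C(f,K)$, and $\partial\psi/\partial s\ge0$ almost everywhere on $E$.
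\end{itemize}
\end{theorem}

\noindent
Here measure means arc length, $\int_0$ is an integral over a sufficiently short interval $(0,t_0)$, and $C(f,K)=\bigcup_{w\in K}C(f,w)$. The inequality in (iii) serves only to distinguish $+\infty$ from $-\infty$. The proof occupies Section \ref{sec:3}.

On a straight part of the boundary the criterion is explicit. In the next two theorems $\partial\Omega$ need not be rectifiable. We assume that it contains $I=(0,L)\subset\R$ and that $\Omega$ lies above $I$ along $I$.

\begin{theorem}\label{thm:2}
For almost every $x\in I$, the function $\phi$ has the angular limit $+\infty$ at $x$ if and only if
\begin{equation}\label{eq:log}
\int_0\log\frac{1}{2r-\psi(x+r)+\psi(x-r)}\,dr=\infty .
\end{equation}
\end{theorem}

\noindent
A lightlike segment is the extreme case in which the denominator vanishes. The examples in Section \ref{subsec:ex} show that \eqref{eq:log} can hold on a set of positive measure while $f$ has no jump, that it cannot be replaced by $\partial\psi/\partial s=1$, and that ``almost every'' cannot be replaced by ``every''.

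For a whole segment we obtain the following form of the theorem of Akamine and Fujino. It needs no regularity of $f$, and it gives the best constant.

\begin{theorem}\label{thm:3}
The following statements are equivalent.
\begin{itemize}
\item[(a)] $\phi$ tends to $+\infty$ on $I$.
\item[(b)] $\phi$ has the angular limit $+\infty$ at almost every point of $I$.
\item[(c)] $\psi(x)-x$ is constant on $I$.
\item[(d)] $\psi$ tamely degenerates to a future-directed lightlike segment on $I$.
\item[(e)] $I\subset C(f,w_0)$ for some $w_0$, and $\psi|_I$ is nondecreasing.
\end{itemize}
If they hold, then for every $x_0\in I$,
\begin{equation}\label{eq:sharp}
\limsup_{z\to x_0}\frac{1-\psi_x(z)}{(\im z)^2}\le\frac{\pi^2}{2L^2\sin^2(\pi x_0/L)}.
\end{equation}
For Scherk's surface over $(0,L)^2$, equality holds at every $x_0\in I$.
\end{theorem}

Since (ii) involves only Dirichlet data, Theorem \ref{thm:1} also gives an existence theorem. Let $\partial\Omega$ be rectifiable and partitioned into measurable sets $E_+$ and $E_-$. If their lengths $|E_\pm|$ are equal, there is a Lipschitz function of arc length on $\partial\Omega$ with derivative $\pm1$ almost everywhere on $E_\pm$. We use it in place of $\psi$ to define $\delta$ for crossings, and hence $\Lambda$.

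\begin{corollary}\label{cor:JS}
The minimal surface equation has a solution on $\Omega$ with angular limits $\pm\infty$ almost everywhere on $E_\pm$ if and only if
\begin{itemize}
\item[(1)] $|E_+|=|E_-|$,
\item[(2)] every crossing has positive defect, and
\item[(3)] \eqref{eq:wiener} holds for almost every $\zeta\in\partial\Omega$.
\end{itemize}
The solution is unique up to an additive constant. If $\Omega$ is a polygon, then $(3)$ can be replaced by
\[
\int_0\log\big|\{\zeta'\in E_\mp\mid|\zeta'-\zeta|<r\}\big|\,dr=-\infty\quad\text{for almost every }\zeta\in E_\pm .
\]
\end{corollary}

Infinite values on finitely many segments are the subject of the theory of Jenkins and Serrin \cite{JS}. When $E_\pm$ are unions of edges of a polygon, condition (3) is automatic, and Corollary \ref{cor:JS} is their theorem in the dual form given in \cite[Corollary 3.12]{AF}. Part of Theorem \ref{thm:3} is also known. The implications (a)$\Leftrightarrow$(d)$\Rightarrow$(e) are \cite[Theorem 1.1]{AF}, and the last of them goes back to Bshouty and Weitsman \cite{BW}. The equivalence (a)$\Leftrightarrow$(c) is \cite[Lemma 3]{MRT}, where it is attributed to Jenkins--Serrin and Mazet. What we add for segments is the unconditional implication (e)$\Rightarrow$(a) and the bound \eqref{eq:sharp}. For more on jumps of harmonic mappings see \cite{BLW,HS}, and for reflection across lightlike segments see \cite{AF2}.

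The study of boundary values almost everywhere goes back to questions of Nitsche \cite{N}. Miklyukov \cite{M} proved that $\phi$ has a finite or infinite angular limit at almost every point of a rectifiable boundary. Collin and Rosenberg \cite{CR} constructed a solution on the disk whose radial limits are infinite almost everywhere; see also \cite{ER}. Theorem \ref{thm:1} determines where the limit is infinite, and we know of no earlier characterization of this set. The duality itself is due to Calabi \cite{C}, and the maximal graphs in Corollary \ref{cor:JS} are supplied by Bartnik and Simon \cite{BS}.

\section{Preliminaries}\label{sec:2}

\subsection{Duality and isothermal parameters}\label{subsec:dual}
We regard gradients as complex numbers and put $W=\sqrt{1+|\nabla\phi|^2}$. The dual $\psi$ is defined, up to a constant, by the first of the relations
\begin{equation}\label{eq:dual}
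\nabla\psi=i\nabla\phi/W,\qquad 1-|\nabla\psi|^2=W^{-2}.
\end{equation}
Every solution of the maximal surface equation on $\Omega$ arises in this way. The defect is additive, and it is positive for nonconstant paths in $\Omega$. Since the two gradients are orthogonal,
\begin{equation}\label{eq:metric}
|dz|^2=d\psi^2+\frac{d\phi^2+d\psi^2}{W^2-1}\qquad\text{wherever } W>1.
\end{equation}

Functions of $z=x+iy\in\Omega$ will also be regarded as functions of $w=f^{-1}(z)$. We recall the following from \cite[Section 2.2]{AF}. The function $F=\phi+i\psi$ is holomorphic in $w$, the map $X=(x,y,\psi)$ is harmonic, and there is a holomorphic function $G$ with $|G|<1$ and $G^2=\overline{f_{\bar w}}/f_w$ such that
\begin{equation}\label{eq:G}
X_w=f_w\Big(\frac{1+G^2}{2},\frac{1-G^2}{2i},G\Big),\qquad \nabla\psi=\frac{2\overline G}{1+|G|^2},\qquad W=\frac{1+|G|^2}{1-|G|^2}.
\end{equation}
In particular $x_w^2+y_w^2=\psi_w^2$. For $\xi=x+\psi$ and $\eta=x-\psi$, the formulas \eqref{eq:G} give
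\begin{equation}\label{eq:null}
|\xi_w||\eta_w|=|y_w|^2,\qquad \frac{1-\psi_x}{1+\psi_x}=\frac{|\eta_w|}{|\xi_w|}.
\end{equation}

\subsection{Boundary correspondence}
The following theorem of Hengartner and Schober \cite[Theorem 4.3]{HS} holds for every bounded Jordan domain; see also \cite[Lemma 3.4]{AF}.

\begin{fact}\label{fact:HS}
At each point of $\R\cup\{\infty\}$ outside a countable set $N$, the map $f$ has an unrestricted limit $\hat f\in\partial\Omega$. At each point of $N$, the function $\hat f$ has distinct one-sided limits, and the cluster set of $f$ is the segment joining them.
\end{fact}

From here to the end of Section \ref{sec:3}, $\partial\Omega$ has finite length $\ell$. After a M\"obius transformation we may assume $\infty\notin N$. Let $\gamma\colon[0,\ell]\to\partial\Omega$ be the positive arc length parametrization with $\gamma(0)=\hat f(\infty)$.

\begin{lemma}\label{lem:ext}
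$\psi$ extends continuously to $\overline\Omega$, and $p=\psi\circ\gamma$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
Let $\Phi$ be a Riemann map of the unit disk onto $\Omega$, so that $\Phi'\in H^1$. The derivatives of the functions $\theta\mapsto\psi(\Phi(re^{i\theta}))$ are bounded by $|\Phi'(re^{i\theta})|$, which converges in $L^1$ as $r\to1$. Hence these functions are equicontinuous. They converge pointwise, because the images of the radii are rectifiable by the Fej\'er--Riesz inequality. So they converge uniformly, and the bound by arc length passes to the limit.
\end{proof}

Let $\Gamma=(\gamma,p)$ be the boundary curve of the maximal graph. On $\HH$ we take $0<\arg w<\pi$.

\begin{lemma}\label{lem:u}
There is a nondecreasing function $u\colon(0,\ell)\to\R$ with the following properties. If $u$ is continuous at $s$, then $f^{-1}(z)\to u(s)$ as $z\to\gamma(s)$. If $u$ is constant on an interval $J$, then $\gamma(J)$ is a segment. Finally,
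\begin{equation}\label{eq:rep}
X(w)=\Gamma(0)-\frac1\pi\int_0^\ell\arg(w-u(\sigma))\,\Gamma'(\sigma)\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
For $t\in\R\setminus N$, the image of the vertical half-line over $t$ joins $\hat f(t)$ to $\gamma(0)$. It divides $\Omega$ into the images of $\{\re w<t\}$ and $\{\re w>t\}$. As $f$ preserves orientation, these border on $\gamma([0,S(t)])$ and $\gamma([S(t),\ell])$ respectively, where $\gamma(S(t))=\hat f(t)$. The function $S$ is nondecreasing, and $S(-\infty)=0$, $S(+\infty)=\ell$ because $\infty\notin N$. Put $u(s)=\inf\{t\mid S(t)\ge s\}$.

Let $u$ be continuous at $s$, and let $t_1<u(s)<t_2$ with $t_j\notin N$. Then $S(t_1)<s<S(t_2)$, so $t_1<\re f^{-1}(z)<t_2$ for $z$ near $\gamma(s)$. As $z\to\gamma(s)\neq\gamma(0)$, the points $f^{-1}(z)$ can accumulate only on $\R$. This proves the first assertion, and the second follows from it and Fact \ref{fact:HS}.

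The bounded harmonic map $X$ has the boundary value $\Gamma(S(t))=\Gamma(0)+\int_{\{u<t\}}\Gamma'$ for almost every $t$. The harmonic measure of $(u,\infty)$ is $1-\arg(w-u)/\pi$, and $\int_0^\ell\Gamma'=0$. This gives \eqref{eq:rep}.
\end{proof}

Differentiating \eqref{eq:rep}, we obtain
\begin{equation}\label{eq:cauchy}
X_w=\frac{i}{2\pi}\int_0^\ell\frac{\Gamma'(\sigma)\,d\sigma}{w-u(\sigma)},\qquad F'(w)=-\frac1\pi\int_0^\ell\frac{p'(\sigma)\,d\sigma}{w-u(\sigma)}.
\end{equation}
We call $s$ \emph{regular} if $\Gamma$ is differentiable at $s$, $|\gamma'(s)|=1$, $u$ is continuous at $s$, and $s$ is not an endpoint of a nondegenerate maximal interval on which $u$ is constant. Almost every $s$ is regular. For such $s$ we have $\nu=i\gamma'(s)$. Near $\gamma(s)$, each sector of opening less than $\pi$ with vertex $\gamma(s)$ and axis $\nu$ lies in $\Omega$, and the opposite sector lies outside $\overline\Omega$. Angular limits are taken within the former sectors.

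\subsection{Two facts from function theory}
The first is Heinz's inequality; see \cite[Chapter 4]{D}.

\begin{fact}\label{fact:Heinz}
If $h$ is a harmonic homeomorphism of the unit disk onto itself with $h(0)=0$, then $|h_w(0)|^2+|h_{\bar w}(0)|^2$ is at least a positive absolute constant.
\end{fact}

The second is a special case of the weak-type inequalities of Hardy--Littlewood and Kolmogorov for nontangential maximal functions; see \cite[Chapters I and III]{G}.

\begin{fact}\label{fact:max}
Let $w_1$ lie in a fixed compact subset of $\HH$. For a function $h$ on $\HH$ and $t\in[-2,2]$, let $h^*(t)$ be the supremum of $|h|$ on the segment $[w_1,t)$. There is a constant $C$, depending only on the compact set, such that for all $\lambda>0$,
\begin{itemize}
\item[(a)] $|\{h^*>\lambda\}|\le Ch(w_1)/\lambda$ if $h$ is positive and harmonic;
\item[(b)] $|\{h^*>\lambda\}|\le C\|\mu\|/\lambda$ if $h(w)=\int(w-v)^{-1}d\mu(v)$ for a finite signed measure $\mu$ on $\R$.
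\end{itemize}
\end{fact}

\section{Duality on measurable boundary sets}\label{sec:3}

\subsection{A lower bound for the gradient}
In this subsection $C$ and $c$ are positive absolute constants.

\begin{lemma}\label{lem:grad}
Let $\psi$ solve the maximal surface equation on the ellipse $x^2/a^2+y^2/b^2<1$, and suppose that $|\psi-\psi(0)-x|\le M$ there. Then
\[
1-\psi_x(0)\le C\Big(\frac Ma+\frac{M^2}{b^2}\Big).
\]
\end{lemma}

\begin{proof}
Take an isothermal parameter $w$ in the unit disk for the graph over the ellipse, with $w=0$ at the center, and put $q=1-\psi_x(0)$. Since $\eta$ is harmonic and $|\eta-\eta(0)|\le M$, we have $|\eta_w(0)|\le M$. By \eqref{eq:null}, at $w=0$,
\[
|x_w|\le\frac{|\xi_w|+|\eta_w|}{2}=\frac{|\eta_w|}{q},\qquad |y_w|^2\le\frac{2|\eta_w|^2}{q}.
\]
Fact \ref{fact:Heinz} for $h=x/a+iy/b$ now gives $c\le M^2/(q^2a^2)+2M^2/(qb^2)$. One of the two terms is at least $c/2$, and the assertion follows.
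\end{proof}

\begin{lemma}\label{lem:lip}
Let $\psi$ be $1$-Lipschitz on a set containing $[-a,a]$, and let $\psi(a)-\psi(-a)\ge2a-\delta$. Then $|\psi(z)-\psi(0)-x|\le\delta+y^2/a$ at each point $z=x+iy$ of the set with $|x|\le a/2$.
\end{lemma}

\begin{proof}
We have $|z\pm a|\le a\pm x+y^2/a$. The Lipschitz condition therefore gives $\eta(-a)-y^2/a\le\eta(z)\le\eta(a)+y^2/a$. Moreover $\eta(-a)\le\eta(0)\le\eta(a)\le\eta(-a)+\delta$.
\end{proof}

\begin{proposition}\label{prop:lower}
$\Lambda\le CW$ on $\Omega$.
\end{proposition}

\begin{proof}
Consider an admissible rectangle. We may assume that its center is $0$ and that $\tau=1$. Its axis has defect less than $b^2/a$. By Lemma \ref{lem:lip}, we can apply Lemma \ref{lem:grad} with $M=2b^2/a$ to the ellipse with semi-axes $a/2$ and $b$. Hence $W(0)^{-2}\le2(1-\psi_x(0))\le Cb^2/a^2$.
\end{proof}

\begin{proposition}\label{prop:suff}
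Let $s$ be regular with $p'(s)=1$. If \eqref{eq:wiener} holds at $\zeta=\gamma(s)$, then $\phi$ has the angular limit $+\infty$ at $\zeta$.
\end{proposition}

\begin{proof}
We may assume $\Gamma(s)=0$ and $\gamma'(s)=1$. For small $r$, the function $\psi^r(z)=\psi(rz)/r$ is a $1$-Lipschitz solution on any given compact convex subset of $\HH$. Joining $rz$ to a nearest boundary point, we see that $|\psi^r(z)-x|\le2y+o(1)$ as $r\to0$. So every subsequential limit is $1$-Lipschitz on $\overline\HH$ and equals $x$ on $\R$. By Lemma \ref{lem:lip} with $\delta=0$ and $a\to\infty$, it equals $x$ everywhere. Thus $\psi^r\to x$ locally uniformly, and Lemma \ref{lem:grad} shows that $\nabla\psi$ has the angular limit $1$ at $0$.

By \eqref{eq:dual}, $\nabla\phi=W(-i+o(1))$ in each sector $|x|\le Ay$. Proposition \ref{prop:lower} and \eqref{eq:wiener} give $\int_0W(it)\,dt=\infty$, so $\phi(it)\to+\infty$. If $z$ lies in such a sector and is close to $0$, then $\phi$ increases along the segment from $2iy$ to $z$. Hence $\phi(z)\ge\phi(2iy)\to+\infty$.
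\end{proof}

\subsection{The logarithmic potential}
We define
\[
U(t)=\int_0^\ell\log^+\frac1{|t-u(\sigma)|}\,d\sigma,\qquad K_0=\{t\in\R\mid U(t)=\infty\},\qquad P=u^{-1}(K_0).
\]
We use two standard facts \cite[Chapter 3]{R}: the potential of a finite measure is finite outside a polar set, and a polar set carries no nonzero measure of finite energy. In particular $K_0$ is polar.

\begin{lemma}\label{lem:pot}
{\rm(a)} If $s$ is regular and $\phi$ has the angular limit $+\infty$ at $\gamma(s)$, then $s\in P$.

{\rm(b)} If $K$ is polar, then almost every $s$ with $\gamma(s)\in C(f,K)$ belongs to $P$.
\end{lemma}

\begin{proof}
(a) Put $t=u(s)$. The preimage of a short inner normal segment is a curve in $\HH$ ending at $t$. For small $r$, choose a point $w_r$ on it with $|w_r-t|=r$. Then $\re F(w_r)\to+\infty$ as $r\to0$. By \eqref{eq:cauchy},
\[
\pi\re\big(F(w_r)-F(i)\big)=\int_0^\ell\log\Big|\frac{i-u}{w_r-u}\Big|\,p'\,d\sigma\le C+\int_0^\ell\log^+\frac1{\big|r-|u-t|\big|}\,d\sigma .
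\]
The mean of $\log^+(1/|r-d|)$ over $0<r<\rho$ is at most $\log^+(1/d)+C$, as one sees by treating $d\ge2\rho$ and $d<2\rho$ separately. So the mean of the right-hand side is at most $U(t)+C$, with $C$ independent of $\rho$. Letting $\rho\to0$ gives $U(t)=\infty$.

(b) We may assume that $K$ is a Borel set. If $s$ is regular and $\gamma(s)\in C(f,K)$, then $u(s)\in K$ by Lemma \ref{lem:u}. The image of $d\sigma$ under $u$, restricted to a bounded part of $K\cap\{U\le M\}$, has finite energy and therefore vanishes. Hence $u^{-1}(K\setminus K_0)$ is a null set.
\end{proof}

\subsection{Selection of scales}
Near a jump of $f$, the map $X$ is asymptotic to an affine function of $\arg w$. This is the model used in \cite{BW} and \cite{AF}. We shall show that at almost every point of $P$ the same model is valid at many scales, although there may be no jump. For $n\ge0$ put $r_n=2^{-n}$ and
\begin{gather*}
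J_n(s)=\{\sigma\mid|u(\sigma)-u(s)|\le r_n\},\qquad m_n(s)=|J_n(s)|,\\
\varepsilon_n(s)=\int_0^\ell\min\Big\{\frac{|u(\sigma)-u(s)|}{r_n},\frac{r_n}{|u(\sigma)-u(s)|}\Big\}\,d\sigma .
\end{gather*}
The set $J_n(s)$ is an interval containing $s$. Let $d_n(s)$ be the distance from $s$ to its nearer endpoint. Summing under the integral sign, we find
\begin{equation}\label{eq:sums}
s\in P\iff\sum_nm_n(s)=\infty,\qquad\text{and}\qquad\sum_n\varepsilon_n(s)\le4\ell .
\end{equation}

\begin{lemma}\label{lem:scales}
For almost every $s\in P$ there are $\kappa>0$ and a set $\mathcal N$ of indices such that
\[
\sum_{n\in\mathcal N}m_n(s)=\infty,\qquad d_n(s)\ge\kappa m_n(s)\ \ (n\in\mathcal N),\qquad\lim_{\mathcal N\ni n\to\infty}\frac{\varepsilon_n(s)}{m_n(s)}=0 .
\]
\end{lemma}

\begin{proof}
It suffices to obtain the first two properties. Indeed, by \eqref{eq:sums} there are $\lambda_n\to\infty$ with $\sum\lambda_n\varepsilon_n<\infty$, and we can then discard the indices with $m_n\le\lambda_n\varepsilon_n$.

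If $u$ is constant near $s$, then $d_n(s)$ is bounded below and there is nothing to prove. At all other regular points $m_n(s)\to0$. For these we take $\kappa=1/6$ and use a Fubini argument of the kind familiar from the Marcinkiewicz integral. Given $M$, let $A$ be the set of $s\in P$ such that $m_n(s)\to0$ and
\[
\sum_{n\,:\,d_n(s)\ge m_n(s)/6}m_n(s)\le M .
\]
We must show that $|A|=0$. Put $A_n=\{\sigma\in A\mid d_n(\sigma)\ge m_n(\sigma)/6\}$. Since $\sigma\in J_n(s)$ is equivalent to $s\in J_n(\sigma)$,
\begin{equation}\label{eq:fubini}
\int_0^\ell\sum_n|A_n\cap J_n(s)|\,ds=\sum_n\int_{A_n}m_n(\sigma)\,d\sigma\le M\ell .
\end{equation}

Let $s\in A$ be a density point of $A$. Call $n\ge1$ \emph{stable} if $m_{n-1}(s)\le2m_{n+1}(s)$. For the other indices $m_{n+1}\le m_{n-1}-m_{n+1}$, and these differences have a finite sum. Hence the sum of $m_{n+1}(s)$ over stable $n$ diverges.

Let $n$ be stable and let $\sigma$ lie in the middle third of $J_{n+1}(s)$. Then $J_{n+1}(s)\subset J_n(\sigma)\subset J_{n-1}(s)$, so
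\[
d_n(\sigma)\ge m_{n+1}(s)/3\ge m_{n-1}(s)/6\ge m_n(\sigma)/6 .
\]
For large $n$, the set $A$ fills at least five sixths of $J_{n+1}(s)$. Therefore $|A_n\cap J_n(s)|\ge m_{n+1}(s)/6$ for all large stable $n$. The integrand on the left of \eqref{eq:fubini} is thus infinite at almost every point of $A$, and so $|A|=0$.
\end{proof}

\subsection{Construction of crossings}
The next proposition is the main step. Its proof reverses the inequality of Proposition \ref{prop:lower} at the scales just selected.

\begin{proposition}\label{prop:nec}
Let $s\in P$ be regular and satisfy the conclusion of Lemma \ref{lem:scales}. Then $|p'(s)|=1$, and \eqref{eq:wiener} holds at $\zeta=\gamma(s)$. If $u$ is constant near $s$, then so is $p'$.
\end{proposition}

\begin{proof}
We may assume $u(s)=0$, $\Gamma(s)=0$ and $\gamma'(s)=1$. Below, $n\in\mathcal N$ is large, and the positive constants $C,c,\dots$ depend only on $\kappa$. Put $v=u(\sigma)/r_n$ and
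\[
f_n(w)=f(r_nw),\quad G_n(w)=G(r_nw),\quad X_n(w)=\frac{X(r_nw)}{m_n},\quad F_n(w)=\frac{F(r_nw)}{m_n}.
\]

\smallskip\noindent
\emph{Step 1: the rescaled surfaces.}
Since $\Gamma(0)=\int_s^\ell\Gamma'$, the formula \eqref{eq:rep} reads
\[
X_n(w)=\frac1{m_n}\int_0^\ell\Big(\mathbf 1_{\{\sigma>s\}}-\frac{\arg(w-v)}\pi\Big)\Gamma'(\sigma)\,d\sigma .
\]
Let $w$ range over a compact subset of $\HH$. Outside $J_n$ we have $|v|>1$, and the expression in parentheses is $O(1/|v|)$. On $J_n$ we have $\arg(w-v)=\arg w+O(|v|)$. Hence
\[
X_n(w)=\frac1{m_n}\int_{J_n\cap(s,\ell)}\Gamma'\,d\sigma-\frac{\arg w}{\pi}V_n+O\Big(\frac{\varepsilon_n}{m_n}\Big),\qquad V_n=\frac1{m_n}\int_{J_n}\Gamma'\,d\sigma .
\]
The error is harmonic, so its derivatives also tend to $0$. From $x_w^2+y_w^2=\psi_w^2$ we see that the Lorentzian square of $V_n$ tends to $0$.

If $m_n\to0$, then $V_n\to\Gamma'(s)=(1,0,p'(s))$, so $|p'(s)|=1$. Otherwise $J_n$ decreases to the interval $J=\{u=0\}$, which has $s$ in its interior. By Lemma \ref{lem:u}, $\gamma'=1$ on $J$. The mean of $p'$ over $J$ is then $\pm1$, so $p'\equiv1$ or $p'\equiv-1$ in the interior of $J$.

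It remains to prove \eqref{eq:wiener}. Replacing $\phi$ by $-\phi$ if necessary, we assume $p'(s)=1$. In both cases we have, locally uniformly on $\HH$,
\begin{equation}\label{eq:model}
X_n(w)=\Big(\theta_n-\frac{\arg w}\pi\Big)(1,0,1)+o(1),\qquad F_n'(w)\to-\frac1{\pi w},\qquad G_n\to1,
\end{equation}
where $\theta_n=|J_n\cap(s,\ell)|/m_n\in[\kappa,1-\kappa]$. The last limit follows from $G=\psi_w/f_w$.

\smallskip\noindent
\emph{Step 2: a rectangle.}
Let
\[
Q=\{w\mid1\le|w|\le2,\ \kappa\pi/2\le\arg w\le\pi-\kappa\pi/2\}.
\]
Take $w_0\in Q$, and let $B$ be the closed disk with center $w_0$ and radius $\frac12\sin(\kappa\pi/2)$. Put $z_0=f_n(w_0)$, $W_0=W(z_0)$ and $\tau=\nabla\psi(z_0)/|\nabla\psi(z_0)|$. All estimates below are uniform in $w_0$. By \eqref{eq:G} and \eqref{eq:model}, $W_0\to\infty$.

By the Schwarz--Pick lemma, on $B$ the function $1-|G_n|$ is comparable to $1-|G_n(w_0)|$, and $|G_n-G_n(w_0)|\le C(1-|G_n(w_0)|)$. Thus \eqref{eq:G} gives $cW_0\le W\le CW_0$ and $|\nabla\psi-\tau|\le C/W_0$ on $f_n(B)$. By \eqref{eq:dual}, the directional derivatives on $f_n(B)$ satisfy $|\partial_\tau\phi|\le C$, $|\partial_{i\tau}\phi|\le CW_0$ and
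\begin{equation}\label{eq:axis}
1-\partial_\tau\psi=\tfrac12\big(|\nabla\psi-\tau|^2+W^{-2}\big)\le C/W_0^2 .
\end{equation}
Along the segment from $z_0$ to $z_0+(\alpha+i\beta)\tau$, as long as it stays in $f_n(B)$, the function $\phi+i\psi$ therefore changes by at most $C(|\alpha|+W_0|\beta|)$. On the other hand, $|F_n-F_n(w_0)|\ge c$ on $\partial B$ by \eqref{eq:model}. So a change of at least $cm_n$ is needed to leave $f_n(B)$. Hence there is $c_0>0$ such that
\begin{equation}\label{eq:rect}
\{z_0+(\alpha+i\beta)\tau\mid|\alpha|\le c_0m_n,\ |\beta|\le c_0m_n/W_0\}\subset f_n(B).
\end{equation}

\smallskip\noindent
\emph{Step 3: paths to the boundary.}
Let $w_1\in B$. We claim that there are a path from $\partial\Omega$ to $f_n(w_1)$ and a path from $f_n(w_1)$ to $\partial\Omega$, each of defect at most $Cm_n/W_0^2$. They will be the images of segments $[w_1,t)$ with $t\in[-2,-1]$ and $t\in[1,2]$, respectively.

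These segments lie in $|w|\le3$, on lines whose distance from $0$ is at least $c$. We orient them towards $w_1$ if $t<0$, and away from $w_1$ if $t>0$. Along them,
\begin{equation}\label{eq:arg}
-d\arg w\ge c\,|dw/w|,\qquad\int|dw/w|\le C .
\end{equation}
By \eqref{eq:cauchy},
\[
-\pi wF_n'(w)=\frac1{m_n}\int_{J_n}p'\,d\sigma+\frac1{m_n}\int_{|v|\le1}\frac{v\,p'}{w-v}\,d\sigma+\frac w{m_n}\int_{|v|>1}\frac{p'}{w-v}\,d\sigma .
\]
The first term tends to $1$. In the last term, the part with $|v|>6$ is $O(\varepsilon_n/m_n)$ for $|w|\le3$. Up to the bounded factor $w$, the two remaining integrals are Cauchy integrals of measures of total variation at most $6\varepsilon_n/m_n$. Apply Fact \ref{fact:max}(b) with $\lambda=\lambda_n$, where $\lambda_n\to0$ and $\varepsilon_n/(m_n\lambda_n)\to0$. For $t$ outside a set of measure $o(1)$, we get $\pi wF_n'=-1+o(1)$ uniformly on $[w_1,t)$. For these $t$, \eqref{eq:arg} gives
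\begin{equation}\label{eq:ray}
d\psi\ge c\,|dF|>0,\qquad\int|dF|\le Cm_n\qquad\text{along }f_n([w_1,t)).
\end{equation}

Next consider the positive harmonic function
\[
h=1-\re\big(G_n\,\overline{G_n(w_1)}\big)/|G_n(w_1)| .
\]
It satisfies $1/W\le2(1-|G_n|)\le2h$ and $h(w_1)\le C/W_0$. By Fact \ref{fact:max}(a), we have $W\ge cW_0$ on $f_n([w_1,t))$ for $t$ outside a set of measure at most $1/2$.

Each of the intervals $[-2,-1]$ and $[1,2]$ contains a point $t$ outside both exceptional sets. Along the corresponding path, \eqref{eq:metric} and \eqref{eq:ray} yield
\[
|dz|-d\psi\le\frac{|dF|^2}{2(W^2-1)\,d\psi}\le\frac{C|dF|}{W_0^2}.
\]
So the path has finite length, hence an endpoint on $\partial\Omega$, and its defect is at most $Cm_n/W_0^2$. This proves the claim.

Now take $b=c_0m_n/W_0$ and $a=c_1m_n$, where $0<c_1\le c_0$. By \eqref{eq:rect}, the claim applies to both points $z_0\pm a\tau$. Together with \eqref{eq:axis}, it shows that the segment from $z_0-a\tau$ to $z_0+a\tau$ is a subpath of a crossing of defect at most $C_1m_n/W_0^2$, where $C_1$ is independent of $c_1$. If $c_1<c_0^2/C_1$, this is less than $b^2/a$, and the rectangle is admissible. Hence $\Lambda(z_0)\ge c_1W_0/c_0$. We have proved that
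\begin{equation}\label{eq:reverse}
\Lambda\ge cW\quad\text{on }f_n(Q).
\end{equation}

\smallskip\noindent
\emph{Step 4: integration along the normal.}
By \eqref{eq:model}, on each circular arc $Q\cap\{|w|=\rho\}$ the first component of $X_n$ is strictly monotone and changes sign. Its zeros form an arc in $Q$ from $|w|=1$ to $|w|=2$. The image $T_n$ of this arc under $f_n$ is a segment of the imaginary axis. It lies in $\Omega$ and, by \eqref{eq:model}, within distance $o(m_n)$ of $0$. So it lies on the inner normal.

The segments $T_n$ have disjoint interiors, because $f$ is injective and the annuli $r_n<|w|<2r_n$ are disjoint. By \eqref{eq:model}, the values of $\phi$ at the ends of $T_n$ differ by $(\pi^{-1}\log2+o(1))m_n$. Hence $\int_{T_n}W\,|dz|\ge m_n/5$, and \eqref{eq:reverse} gives $\int_{T_n}\Lambda\,|dz|\ge cm_n$. Summing over large $n\in\mathcal N$, we obtain \eqref{eq:wiener}.
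\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
The implication (ii)$\Rightarrow$(i) is Proposition \ref{prop:suff}.

Assume (i). By Lemma \ref{lem:pot}(a), almost every $s$ with $\gamma(s)\in E$ is regular and belongs to $P$. For such $s$, Lemma \ref{lem:u} gives $\gamma(s)\in C(f,K_0)$. By Lemma \ref{lem:scales} and Proposition \ref{prop:nec}, we may also assume that $p'(s)=\pm1$ and that \eqref{eq:wiener} holds. If $p'(s)=-1$, then Proposition \ref{prop:suff} applied to $-\phi$ would give $\phi$ the angular limit $-\infty$. Thus $p'(s)=1$, and (iii) holds with $K=K_0$.

Assume (iii). By Lemma \ref{lem:pot}(b), almost every $s$ with $\gamma(s)\in E$ belongs to $P$. Lemma \ref{lem:scales}, Proposition \ref{prop:nec} and the inequality $p'\ge0$ give (ii). \hfill$\square$

\section{Line segments and the Jenkins--Serrin problem}\label{sec:4}

\subsection{Proof of Theorem \ref{thm:2}}
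The statement is local, so we may assume that $\Omega$ is a rectangle with side $I$. The function
\[
k(x,r)=2r-\psi(x+r)+\psi(x-r)\in[0,4r]
\]
is nondecreasing in $r$. Let $x=\gamma(s)$ with $s$ regular.

Assume \eqref{eq:log}. Since $k(x,r)=2r(1-p'(s))+o(r)$, we have $p'(s)=1$. Fix small $a_0\le1/8$ and $y_0$, and let $0<a<a_0$ and $0<y<y_0$. The polygonal crossing with vertices
\[
x-9a,\qquad x-a+iy,\qquad x+a+iy,\qquad x+9a
\]
has defect at most $k(x,9a)+y^2/(8a)$. If $k(x,9a)<y^2$, this is less than $b^2/a$ for $b=y/2$, and so $\Lambda(x+iy)\ge2a/y$. Therefore
\[
\int_0^{y_0}\Lambda(x+iy)\,dy\ge\int_0^{y_0}\frac2y\,\big|\{a\in(0,a_0)\mid k(x,9a)<y^2\}\big|\,dy=\int_0^{a_0}\log^+\frac{y_0^2}{k(x,9a)}\,da .
\]
The last integral is infinite, and Proposition \ref{prop:suff} applies.

Conversely, let $\phi$ have the angular limit $+\infty$ at $x$. Excluding a null set, we may assume that $s\in P$, that $p'(s)=1$, and that the conclusion of Lemma \ref{lem:scales} holds. In particular $\sum d_n=\infty$. If $u$ is constant near $s$, then $k(x,r)=0$ for small $r$ by Proposition \ref{prop:nec}.

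Otherwise $m_n\to0$. Normalize $u(s)=0$. Then $|u(\sigma)|$ is bounded away from $0$ for $\gamma(\sigma)\notin I$, so these $\sigma$ make a bounded contribution to \eqref{eq:cauchy} at $w=ir_n$. On $I$ we have $\gamma'=1$ and $1\pm p'\ge0$. Also $\re\,(i/(ir-u))=r/(r^2+u^2)$. Hence, at $w=ir_n$ and with $C$ independent of $n$,
\[
|y_w|\le C,\qquad\re\xi_w\ge\frac1{4\pi r_n}\int_{J_n}(1+p')\,d\sigma-C,\qquad\re\eta_w\ge\frac1{4\pi r_n}\int_{J_n}(1-p')\,d\sigma-C .
\]
By \eqref{eq:null}, the smaller of the two integrals is $O(r_n)$. Since $p'(s)=1$, for large $n$ the smaller one is the second. Thus $k(x,d_n)\le C2^{-n}$ for $n\ge n_0$. For small $\rho>0$ it follows that
\[
\int_0^\rho\#\{n\ge n_0\mid k(x,r)\le C2^{-n}\}\,dr\ge\sum_{n\ge n_0}\min\{d_n,\rho\}=\infty .
\]
The integrand is at most $1+\log_2^+(C/k(x,r))$, so \eqref{eq:log} holds. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:3}}
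Clearly (a) implies (b). Theorem \ref{thm:1}, applied to rectangles in $\Omega$ with a side on $I$, shows that (b) implies (c). By \cite[Theorem 1.1]{AF}, (d) implies (a) and (e).

Assume (c), and let $z_0=x_0+iy_0$ be close to a given closed subsegment of $I$. Fix a small $a>0$. By Lemma \ref{lem:lip} with $\delta=0$, the function $\psi-x$ differs from a constant by at most $4y_0^2/a$ on the ellipse with center $z_0$ and semi-axes $a/2$ and $y_0$. Lemma \ref{lem:grad} gives $1-\psi_x(z_0)\le Cy_0^2/a^2$, which is (d).

Assume that $I\subset C(f,w_0)$, and normalize $w_0=0$. By Fact \ref{fact:HS}, the one-sided limits $z_\pm$ of $\hat f$ at $0$ are real, and $I$ lies between them. As $f$ is the Poisson integral of $\hat f$,
\begin{equation}\label{eq:jump}
f(w)=z_++(z_--z_+)\frac{\arg w}\pi+o(1)\qquad(w\to0).
\end{equation}
So $f(rw)$ converges locally uniformly, as $r\to0$, to a real harmonic function without critical points. Hence $G(rw)^2\to1$, and by connectedness $G(rw)\to\epsilon$ for a fixed $\epsilon=\pm1$. By \eqref{eq:G}, $\nabla\psi\to\epsilon$ uniformly on the images of the arcs $\{re^{i\theta}\mid\theta_1\le\theta\le\theta_2\}$, where $0<\theta_1<\theta_2<\pi$. These images have bounded length. For suitable $\theta_j$, their endpoints tend to any two given points of $I$. Therefore $\psi-\epsilon x$ is constant on $I$. If $\psi|_I$ is nondecreasing, then $\epsilon=1$. Thus (e) implies (c), and the five statements are equivalent.

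To prove \eqref{eq:sharp}, we exhaust $I$ by closed subsegments, and so we may assume that $\Omega$ is a rectangle with side $I$. By (e), we can arrange that $C(f,0)=\overline I$. Then $\{z_-,z_+\}=\{0,L\}$, and $\gamma$ maps the interior of $\{u=0\}$ onto $I$. Let $z\to x_0$ and $w=f^{-1}(z)$. By Lemma \ref{lem:u} and \eqref{eq:jump}, we have $w\to0$ and $\sin\arg w\to\sin(\pi x_0/L)$. In particular the approach is nontangential. Dominated convergence in \eqref{eq:cauchy} and (c) give $w\xi_w\to iL/\pi$. Since $y$ is a positive harmonic function on $\HH$, we have $|y_w|\le y/(2\im w)$. Hence, by \eqref{eq:null},
\[
\frac{1-\psi_x}{2}\le\frac{|y_w|^2}{|\xi_w|^2}\le\frac{y^2}{4|w\xi_w|^2\sin^2\arg w},
\]
and \eqref{eq:sharp} follows.

By scaling, it suffices to check equality for $L=\pi$. For Scherk's surface $\phi=\log\sin x-\log\sin y$, we have
\[
\psi_x=\frac{\cot y}{\sqrt{1+\cot^2x+\cot^2y}}=1-\frac{y^2}{2\sin^2x}+O(y^4),
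\]
as required. \hfill$\square$

\subsection{Proof of Corollary \ref{cor:JS}}\label{subsec:JS}
We use the following result of Bartnik and Simon \cite[Proposition 1.1 and Corollary 4.2]{BS}. Boundary values in it are understood as limits along segments in $\Omega$.

\begin{fact}\label{fact:BS}
Suppose that a bounded function on $\partial\Omega$ has a locally $1$-Lipschitz extension to $\Omega$. Then one of these extensions maximizes the Lorentzian area. It is a smooth spacelike solution of the maximal surface equation outside the chords of $\Omega$ whose endpoints $\zeta,\zeta'$ carry boundary values differing by $|\zeta-\zeta'|$.
\end{fact}

Let $\psi_0$ be a continuous function on the rectifiable curve $\partial\Omega$ for which every crossing has positive defect. Consider the infimum of $\psi_0(\zeta)+\mathrm{length}(\omega)$ over all $\zeta\in\partial\Omega$ and all paths $\omega$ through $\Omega$ from $\zeta$ to $z$. As a function of $z$, this is a locally $1$-Lipschitz extension of $\psi_0$. There are no exceptional chords, so Fact \ref{fact:BS} gives a solution $\psi$ on all of $\Omega$. By Lemma \ref{lem:ext}, $\psi$ is continuous on $\overline\Omega$. It equals $\psi_0$ on $\partial\Omega$, since the points accessible by segments are dense. By the maximum principle, it is the only solution with these boundary values.

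If (1) and (2) hold, we apply this to the function $\psi_0$ with derivative $\pm1$ on $E_\pm$, and we let $\phi$ be a minimal graph with dual $\psi$. If (3) also holds, Theorem \ref{thm:1} for $\phi$ and $-\phi$ shows that $\phi$ has the required limits.

Conversely, let $\phi$ be a solution with these limits. By Theorem \ref{thm:1}, its dual satisfies $\partial\psi/\partial s=\pm1$ almost everywhere on $E_\pm$, and \eqref{eq:wiener} holds almost everywhere. This gives (1) and (3), while (2) follows from $|\nabla\psi|<1$. Moreover $\psi|_{\partial\Omega}$ is determined up to a constant, and hence so are $\psi$ and $\phi$.

For a polygon we use Theorem \ref{thm:2} in place of \eqref{eq:wiener}. For $\pm\psi$, the denominator in \eqref{eq:log} equals $2|E_\mp\cap(x-r,x+r)|$. \hfill$\square$

\subsection{Examples}\label{subsec:ex}
The first example is a family of Cantor sets. Choose positive numbers $g_n$ with $g_0\le1/4$ and $g_{n+1}\le g_n/4$. Starting from $[0,1]$, remove a central open gap of length $g_n$ from each of the $2^n$ intervals of generation $n$. The remaining set $E$ is nowhere dense and $|E|\ge1/2$. The intervals of generation $n$ have length between $2^{-n-1}$ and $2^{-n}$.

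On the boundary of $\Omega=(0,1)^2$ put $\psi_0(x+iy)=|E\cap[0,x]|$. Then $|\psi_0(\zeta)-\psi_0(\zeta')|<|\zeta-\zeta'|$ for $\zeta\ne\zeta'$. By Section \ref{subsec:JS}, $\psi_0$ extends to the dual $\psi$ of a minimal graph $\phi$. We have $\partial\psi/\partial s=1$ almost everywhere on $E$. The boundary curve contains no lightlike segment, so $f$ has no jump, by the proof of (e)$\Rightarrow$(c). We claim that $\phi$ has the angular limit $+\infty$ at almost every point of $E$ if
\begin{equation}\label{eq:cantor}
\sum_n2^{-n}\log\frac1{g_n}=\infty,
\end{equation}
and at almost no point of $E$ otherwise.

Indeed, $k(x,r)=|(x-r,x+r)\setminus E|$. For $x\in E\cap(0,1)$ and large $n$ we have $k(x,2^{-n})\ge g_n$, so the integral in \eqref{eq:log} converges if the series does. On the other hand, each interval of generation $n$ contains four intervals of generation $n+2$, and its gaps have total length at most $2g_n$. If $x$ lies in one of the two inner intervals, then $k(x,2^{-n-3})\le2g_n$. For normalized length on $E$, these events are independent and have probability $1/2$. Hence \eqref{eq:cantor} implies \eqref{eq:log} almost everywhere on $E$, and Theorem \ref{thm:2} proves the claim. Both cases occur, as $g_n=4^{-2^n}$ and $g_n=4^{-n-1}$ show.

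The second example shows that the exceptional set in Theorem \ref{thm:2} can be nonempty. On $\HH$ put
\[
f(w)=w+\tfrac12\big(\arg(w+i)-\arg w\big),\qquad F(w)=-\tfrac12\big(\log w+\log(w+i)\big).
\]
Then $\xi_w=(w+i)/(2w)$ and $\eta_w=w/(2(w+i))$ have positive real parts, and $\xi_w\eta_w=1/4=-y_w^2$. So $f$ is a diffeomorphism of $\HH$ onto itself, and $\phi+i\psi=F\circ f^{-1}$ defines a dual pair. We restrict it to a large half-disk centered at $0$. We have $C(f,0)=[-\pi/4,\pi/4]$, and $\phi(z)\to+\infty$ as $z\to\pi/4$. On this segment $\eta=\pi/2$, while for real $w=t>0$,
\[
x=\pi/4+t-\tfrac12\arctan t,\qquad\eta=\pi/2+t-\arctan t .
\]
Hence $k(\pi/4,r)\sim8r^3/3$ as $r\to0$, and the integral in \eqref{eq:log} converges at $x=\pi/4$.

\begin{thebibliography}{99}

\bibitem{AF} S.~Akamine and H.~Fujino, \emph{Duality of boundary value problems for minimal and maximal surfaces}, arXiv:1909.00975.

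\bibitem{AF2} S.~Akamine and H.~Fujino, \emph{Reflection principle for lightlike line segments on maximal surfaces}, arXiv:2002.07978.

\bibitem{BS} R.~Bartnik and L.~Simon, \emph{Spacelike hypersurfaces with prescribed boundary values and mean curvature}, Comm. Math. Phys. \textbf{87} (1982), 131--152.

\bibitem{BLW} D.~Bshouty, A.~Lyzzaik and A.~Weitsman, \emph{On the boundary behaviour of univalent harmonic mappings}, Ann. Acad. Sci. Fenn. Math. \textbf{37} (2012), 135--147.

\bibitem{BW} D.~Bshouty and A.~Weitsman, \emph{On the Gauss map of minimal graphs}, Complex Var. Theory Appl. \textbf{48} (2003), 339--346.

\bibitem{C} E.~Calabi, \emph{Examples of Bernstein problems for some nonlinear equations}, Proc. Sympos. Pure Math. \textbf{15} (1970), 223--230.

\bibitem{CR} P.~Collin and H.~Rosenberg, \emph{Asymptotic values of minimal graphs in a disc}, Ann. Inst. Fourier (Grenoble) \textbf{60} (2010), 2357--2372.

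\bibitem{D} P.~Duren, \emph{Harmonic mappings in the plane}, Cambridge University Press, 2004.

\bibitem{ER} J.~M.~Espinar and H.~Rosenberg, \emph{Fatou's theorem and minimal graphs}, arXiv:0903.2684.

\bibitem{G} J.~B.~Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem{HS} W.~Hengartner and G.~Schober, \emph{Harmonic mappings with given dilatation}, J. London Math. Soc. (2) \textbf{33} (1986), 473--483.

\bibitem{JS} H.~Jenkins and J.~Serrin, \emph{Variational problems of minimal surface type II. Boundary value problems for the minimal surface equation}, Arch. Rational Mech. Anal. \textbf{21} (1966), 321--342.

\bibitem{MRT} L.~Mazet, M.~M.~Rodr\'iguez and M.~Traizet, \emph{Saddle towers with infinitely many ends}, arXiv:math/0611731.

\bibitem{M} V.~M.~Miklyukov, \emph{Two theorems on boundary properties of minimal surfaces in nonparametric form}, Math. Notes \textbf{21} (1977), 307--310.

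\bibitem{N} J.~C.~C.~Nitsche, \emph{On new results in the theory of minimal surfaces}, Bull. Amer. Math. Soc. \textbf{71} (1965), 195--270.

\bibitem{R} T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
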